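# Sinden's constrained outer-string problem is NP-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given a graph and a cyclic order of its vertices, can the graph be represented as the intersection graph of curves in a disk, attached to the boundary in that order? We prove that this problem, introduced by Sinden in 1966, is NP-complete. It is hard even when the order splits into four intervals that are cliques, whereas with three such intervals the answer is always yes. We also construct an infinite family of minimal obstructions, which disproves a conjecture of Feuilloley, Habib and Sorondo. Finally, we prove that recognizing bipartite outer-string graphs is NP-complete, answering a question of Antić, Jelínek, Kratochvíl and Stumpf.

## 1. Introduction

An *outer-string representation* of a graph assigns to each vertex a simple curve, its *string*, in a closed disk. Each string meets the boundary only at one endpoint, its *anchor*. The anchors are distinct, and two strings intersect exactly when their vertices are adjacent.

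An *ordered graph* is a graph with a cyclic order of its vertices. It is *representable* if it has an outer-string representation with the anchors in that order. The *constrained outer-string problem* asks whether a given ordered graph is representable. A *minimal obstruction* is a non-representable ordered graph whose proper induced subgraphs are all representable.

### Previous results

Sinden [12] introduced the problem in his work on thin-film circuits. He showed that the *co-holes*, the naturally ordered complements of cycles of length at least four, are not representable. He also gave a non-representable example containing no co-hole. The smallest co-hole is called an *alternating pair*: two edges whose ends alternate, with no other edge among the four ends.

Biedl, Cornelsen, Kratochvíl and Rutter [2] proved that complements of chordal graphs are representable in every order. They also proved that an ordered chordal graph is representable if and only if it has no alternating pair. Antić, Jelínek, Kratochvíl and Stumpf [1] proved the same equivalence for graphs with no induced $C_3$ or $C_5$, in particular for bipartite graphs. The complexity of the general problem was left open in [2], and was still listed as open in November 2026 [3].

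When the anchor order is free, recognition is NP-hard [7, 9]. This remains true if the number of crossings per pair of strings is bounded [1]. The bipartite case is posed as an open problem in [1].

A linearly ordered graph *contains $P_{abc}$* if it has vertices $v_1<v_2<v_3<v_4$ such that $v_1v_3,v_2v_4$ are edges and $v_1v_2,v_2v_3,v_3v_4$ are non-edges. Feuilloley, Habib and Sorondo [3] conjectured that avoiding $P_{abc}$ implies representability. We call an ordered graph *$P_{abc}$-free* if it avoids $P_{abc}$ when read from some starting vertex. Such a graph contains no co-hole.

### New results

**Theorem 1.** *The constrained outer-string problem is NP-complete, even for $P_{abc}$-free ordered graphs whose order splits into four intervals, each inducing a clique. Moreover:*

1. *Every ordered graph that splits into three such intervals is representable.*
2. *Under the Exponential Time Hypothesis, the problem has no $2^{o(n)}$-time algorithm on $n$-vertex graphs.*
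3. *There is a constant $k_0$ such that, for every fixed $k\ge k_0$, the problem is also NP-complete when any two strings may cross at most $k$ times.*

Thus, unless NP = coNP, representability has no characterization by a family of obstructions recognizable in polynomial time. The authors of [1] ask whether there are obstructions beyond Sinden's. The next theorem gives explicit ones and disproves the conjecture of [3].

**Theorem 2.** *For every $m\ge2$ there is a $P_{abc}$-free minimal obstruction with $4m$ vertices.*

Our last result concerns free anchor orders.

**Theorem 3.** *Deciding whether a bipartite graph has an outer-string representation is NP-complete.*

The difficulty in Theorem 1 is that the anchor order can no longer store a truth assignment. We store it in the orders in which two auxiliary curves, called probes, first meet the strings. These orders are defined however often the strings cross.

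## 2. Tools

We use the same symbol for a vertex and its string. We repeatedly use the following standard consequence of the Jordan curve theorem.

**Crossing fact.** If $p,q,r,s$ lie in this cyclic order on the boundary of a disk, then every path-connected subset of the disk containing $p,r$ meets every path-connected subset containing $q,s$.

### 2.1 Free edges

A *weak representation* of an ordered graph is a family of strings, anchored in the prescribed order, in which non-adjacent vertices have disjoint strings. It *realizes* an edge if the two strings of that edge meet.

Let $I$ be an interval of the cyclic order, read clockwise. Write $x\prec_I y$ if there is an increasing sequence $x=x_0,\dots,x_r=y$ in $I$, with $r\ge1$, whose consecutive terms are non-adjacent. This is a strict partial order. An edge is *free* if its ends are incomparable in $\prec_I$ for some interval $I$ containing them.

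The next lemma adapts the classical representation of cocomparability graphs by curves [5].

**Lemma 4.** *If a weak representation realizes every edge that is not free, then the ordered graph is representable.*

*Proof.* Let $\sigma$ be a linear extension of $\prec_I$. Attach an annulus to the outside of the disk and prolong all strings across it. The strings outside $I$ go straight out. In their own sector, the strings of $I$ move from the anchor order to the order $\sigma$ and then back, by linear interpolation.

Call this operation a *collar*. It preserves the anchor order and adds two crossings to each pair inverted by $\sigma$, and no others. Every inverted pair is an edge, so the result is again a weak representation.

Every incomparable pair is inverted by some linear extension. Hence finitely many collars realize all free edges. ∎

Suppose $I$ is the union of two consecutive intervals that are cliques. Then the sequences defining $\prec_I$ have only one step, so **every edge inside two consecutive cliques is free**. If there are only three cliques, every edge is free, and Lemma 4 applies to a family of short disjoint strings. This proves Theorem 1(1).

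### 2.2 Probes

The graphs in Sections 3 and 4 have the following form. The cyclic order consists of four cliques $A,B,C,D$, each ordered arbitrarily. Each $x\in A\cup B$ is adjacent to its own *partner* $\bar x$, and
$$C=\{\bar a:a\in A\},\qquad D=\{\bar b:b\in B\}.$$

After a homeomorphism, we may take the disk to be a rectangle in which:

- the left side carries the anchors of $D\cup A$, with $D$ below $A$;
- the right side carries the anchors of $B\cup C$, with $C$ below $B$.

A *probe* is a simple arc $\lambda$, parametrized by $[0,1]$, that runs from the bottom side to the top side, avoids the vertical sides, and meets the boundary only at its ends. Its *foot* is $\lambda(0)$. Let $t_\lambda(x)$ be the first time at which $\lambda$ meets the string $x$, or $\infty$ if it never does.

**Lemma 5.** *Let $K,K'$ be disjoint compact subsets of the rectangle, containing the left and right side respectively. Then some probe avoids $K\cup K'$.*

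*Proof.* On a sufficiently fine triangulation, choose a piecewise linear function that is negative on $K$, positive on $K'$, and nonzero at all vertices. Its zero set is a disjoint union of closed curves and arcs with both ends on the boundary. It has an odd number of points on the bottom side and none on the vertical sides. So one of its arcs joins the bottom to the top. ∎

**Lemma 6.** *Let one of $x,y$ belong to $A$ and the other to $B$, and suppose $y$ is adjacent to neither $x$ nor $\bar x$. In any representation, a probe $\lambda$ that avoids $\bar x$ satisfies $t_\lambda(x)<t_\lambda(y)$. In particular, $t_\lambda(x)$ is finite.*

*Proof.* The set $x\cup\bar x$ joins the two vertical sides, so $\lambda$ meets it. Hence $t_\lambda(x)$ is finite. It differs from $t_\lambda(y)$ because $x$ and $y$ are disjoint.

Suppose $t_\lambda(y)<t_\lambda(x)$. Then $y\cup\lambda([0,t_\lambda(y)])$ is path-connected and disjoint from $x\cup\bar x$. But the anchor of $y$ and the foot of $\lambda$ alternate with the anchors of $x$ and $\bar x$. This contradicts the crossing fact. ∎

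## 3. Minimal obstructions: proof of Theorem 2

Take vertices $x_1,\dots,x_{2m}$, with indices modulo $2m$. Put those of odd index in $A$ and those of even index in $B$, and add their partners. The edges are:

- all partner pairs $x_i\bar x_i$;
- all pairs inside $D\cup A$ or inside $B\cup C$, except the pairs $\bar x_i x_{i+1}$.

**The graph is not representable.** There are no edges between $C$ and $D$. Given a representation, apply Lemma 5 to the left side together with the strings of $D$, and the right side together with the strings of $C$. The resulting probe avoids every $\bar x_i$. Lemma 6 gives $t_\lambda(x_i)<t_\lambda(x_{i+1})$ for all $i$, which is impossible.

**It is minimal.** Delete $x_j$ or $\bar x_j$. Place points $q_{j+1},\dots,q_{j+2m-1}$ from bottom to top on the vertical midline of the rectangle. For $i\ne j$, draw $x_i$ and $\bar x_i$ as segments from their anchors to $q_i$. Give the surviving member of $\{x_j,\bar x_j\}$ a short string that meets nothing.

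Strings in different halves of the rectangle meet only if they are partners. If $j\notin\{i,i+1\}$, the segment $\bar x_i$ is below $x_{i+1}$ at both ends. So this is a weak representation realizing all surviving partner edges. Every other edge is free, and Lemma 4 applies.

**It is $P_{abc}$-free.** Read the order as $B,C,D,A$. Consecutive vertices of the pattern are non-adjacent, so an occurrence uses one vertex from each clique. Its two required edges must be partner edges, so it has the form $b,\bar a,\bar b,a$. The non-edge $b\bar a$ says that $b$ is the successor of $a$ in the cyclic sequence $(x_i)$. The non-edge $\bar b a$ says that $a$ is the successor of $b$. This is impossible since $2m\ge4$. ∎

## 4. The constrained problem: proof of Theorem 1

### 4.1 From satisfiability to two digraphs

Let $\varphi$ be a CNF formula with three literals per clause, and let $W$ be its set of literal occurrences. Define two digraphs on $W$:

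- $F^+$ has a directed triangle on the three occurrences of each clause.
- $F^-$ has both arcs between any two complementary occurrences.

A *good cover* is a pair of sets with $W^+\cup W^-=W$ such that $F^+[W^+]$ and $F^-[W^-]$ are both acyclic.

A good cover exists if and only if $\varphi$ is satisfiable. Given a satisfying assignment, let $W^-$ be the true occurrences and $W^+$ the false ones. Conversely, in a good cover $W^-$ meets every clause and contains no complementary pair, so all its literals can be made true.

### 4.2 The ordered graph

Let
$$A=\{a_v^-,a_v,a_v^+:v\in W\},\qquad B=\{b_v^-,b_v,b_v^+:v\in W\},$$
and let $C,D$ be the sets of partners. There are $12|W|$ vertices.

We define an auxiliary relation on $A\cup B$, whose pairs we call *arrows*.

| | For each $v\in W$ | For each arc |
|---|---|---|
| Positive arrows | $b_v^+\to a_v$ and $b_v\to a_v^+$ | $a_v^+\to b_w^+$ for $vw\in F^+$ |
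| Negative arrows | $a_v^-\to b_v$ and $a_v\to b_v^-$ | $b_v^-\to a_w^-$ for $vw\in F^-$ |

No two arrows are reverses of each other. Put
$$L=D\cup A,\qquad R=B\cup C,\qquad M=\{a_v^-,\ a_v,\ \bar a_v^+,\ b_v^+,\ b_v,\ \bar b_v^-:v\in W\}.$$
Each partner pair has exactly one member in each of $L,M,R$. These sets will occupy the left, middle and right thirds of a drawing.

The following pairs are *forbidden*:

- **(F1)** $a_vb_v$, for every $v\in W$;
- **(F2)** $xy$ and $\bar xy$, for every arrow $x\to y$;
- **(F3)** $\bar a_v^+a_w$ for $vw\in F^+$, and $\bar b_v^-b_w$ for $vw\in F^-$.

**Definition of $G$.** Partners are adjacent. Two other distinct vertices are adjacent exactly when they lie together in at least one of $L,M,R$ and do not form a forbidden pair. The cyclic order is $A,B,C,D$.

Each of $A,B,C,D$ is a clique, and no forbidden pair is a partner pair. The definitions are symmetric under simultaneously exchanging $a$ with $b$, plus with minus, and left with right. We use this symmetry below.

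**Lemma 7.** *Every edge of $G$ other than a partner edge is free.*

*Proof.* Edges inside two consecutive cliques are free. By symmetry, it remains to consider a non-partner edge between $A$ and $C$. Both its ends lie in $M$, so it is $z\bar a_v^+$ with $z\in A\cap M$.

Take $I=A\cup B\cup C$. If $z\prec_I\bar a_v^+$, the two vertices have a common non-neighbour in $B$. The non-neighbours of $\bar a_v^+$ in $B$ are the vertices $b_w^+$ with $vw\in F^+$. The only non-neighbour of $b_w^+$ in $A\cap M$ is $a_w$. Thus $z=a_w$, and the pair $z\bar a_v^+$ is forbidden by (F3), a contradiction. ∎

**Lemma 8.** *$G$ is $P_{abc}$-free.*

*Proof.* In the linear order $B,C,D,A$, an occurrence has one vertex in each clique. Write it as $b,\bar x,\bar y,a$, where $x,a\in A$ and $y,b\in B$. The non-edges $b\bar x$ and $\bar ya$ give arrows $x\to b$ and $y\to a$.

No pair between $C$ and $D$ is forbidden, so the non-adjacent vertices $\bar x,\bar y$ are not both in $M$. By symmetry assume $\bar x\notin M$. The edge $\bar xa$ is then a partner edge, so $a=x$ and $y\to x\to b$.

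It follows that $y\ne b$. The edge $\bar yb$ therefore lies in $M$, which gives $y=b_v^-$ for some $v$. Following the arrows, $x=a_w^-$ and $b=b_w$ for some $vw\in F^-$. But then (F3) forbids $\bar yb$. ∎

### 4.3 A representation gives a good cover

Fix a representation of $G$ in the rectangle. Every edge between $C$ and $D$ has both ends in $M$.

Apply Lemma 5 to the left side together with the strings of $D\setminus M$, and the right side together with the strings of $C$. This gives a probe $\lambda_+$.

Apply the lemma again. Now let $K$ consist of the left side, all strings of $D$, the probe $\lambda_+$, and the part of the bottom side to the left of its foot. Let $K'$ consist of the right side and the strings of $C\setminus M$. These sets are disjoint. We obtain a probe $\lambda_-$, disjoint from $\lambda_+$, whose foot lies to the right of the foot of $\lambda_+$.

Write $t_\pm$ for $t_{\lambda_\pm}$. For every positive arrow $x\to y$, the partner $\bar x$ lies in $C\cup(D\setminus M)$ and so avoids $\lambda_+$. For every negative arrow, it lies in $D\cup(C\setminus M)$ and so avoids $\lambda_-$. By (F2) and Lemma 6,
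$$
\begin{aligned}
t_+(x)&<t_+(y)&&\text{for every positive arrow }x\to y,\\
t_-(x)&<t_-(y)&&\text{for every negative arrow }x\to y.
\end{aligned}\tag{1}
$$
In particular, $t_+(b_v)$ and $t_-(a_v)$ are finite. Define
$$W^+=\{v:t_+(a_v)<t_+(b_v)\},\qquad W^-=\{v:t_-(b_v)<t_-(a_v)\}.$$

**The sets cover $W$.** Suppose $v$ belongs to neither. The strings $a_v,b_v$ are disjoint by (F1), so $t_+(b_v)<t_+(a_v)$ and $t_-(a_v)<t_-(b_v)$. Consequently
$$a_v\cup\lambda_-([0,t_-(a_v)])\qquad\text{and}\qquad b_v\cup\lambda_+([0,t_+(b_v)])$$
are disjoint path-connected sets. Clockwise along the boundary we see the anchor of $a_v$, the anchor of $b_v$, the foot of $\lambda_-$, and the foot of $\lambda_+$. This contradicts the crossing fact.

**Both induced digraphs are acyclic.** If $vw$ is an arc of $F^+[W^+]$, then (1) and $w\in W^+$ give
$$t_+(b_v)<t_+(a_v^+)<t_+(b_w^+)<t_+(a_w)<t_+(b_w).$$
Thus $t_+(b_v)$ strictly increases along the arcs of $F^+[W^+]$. Similarly, an arc $vw$ of $F^-[W^-]$ gives
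$$t_-(a_v)<t_-(b_v^-)<t_-(a_w^-)<t_-(b_w)<t_-(a_w).$$
Hence $(W^+,W^-)$ is a good cover.

### 4.4 A good cover gives a representation

Let $(W^+,W^-)$ be a good cover. By shrinking one set, assume that it is a partition.

**Lemma 9.** *There are linear orders $<_+$ and $<_-$ on $A\cup B$ such that:*

- *in both orders, $a_v$ precedes $b_v$ if $v\in W^+$, and $b_v$ precedes $a_v$ if $v\in W^-$;*
- *$x<_+y$ for every arrow $x\to y$, except possibly the arrows $a_v\to b_v^-$;*
- *$x<_-y$ for every arrow $x\to y$, except possibly the arrows $b_v\to a_v^+$.*

*Proof.* By symmetry, it suffices to show that the digraph of precedences required of $<_+$ is acyclic.

In this digraph the vertices $b_v^-$ have no incoming arcs, and the vertices $a_v^-$ have incoming arcs only from them. For $v\in W^-$, the vertex $a_v$ has no outgoing arc. None of these vertices lies on a cycle, so delete them.

A remaining cycle must use an arc $a_v^+\to b_w^+$. It can continue from $b_w^+$ only if $w\in W^+$. In that case it must follow $b_w^+,a_w,b_w,a_w^+$ and then take another arc corresponding to an arc of $F^+$. It therefore yields a directed cycle in $F^+[W^+]$, a contradiction. ∎

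The heads of the exceptional arrows lie outside $M$. Hence **both orders respect every arrow whose head lies in $M$**.

Divide the rectangle into three slabs by two vertical lines. On the left line place distinct interior points $p_+(x)$, for $x\in A\cup B$, from bottom to top in the order $<_+$. On the right line place points $p_-(x)$ in the order $<_-$.

For each $x\in A\cup B$, draw a path $\gamma_x$ of three segments. It starts at the left anchor of the pair $\{x,\bar x\}$, passes through $p_+(x)$ and $p_-(x)$, and ends at the right anchor of the pair. Assign its left, middle and right segments to the member of the pair that lies in $L$, $M$ and $R$, respectively.

Each vertex receives a string of one or two consecutive segments, starting at its anchor. Partners share an endpoint. Two other strings meet only if they have segments in the same slab whose vertical order differs on the two sides of that slab. To show that this is a weak representation, we therefore need only check the forbidden pairs.

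**(F1)** The strings $a_v,b_v$ share only the middle slab. The two orders agree on this pair, so the strings are disjoint.

**(F2)** Let $x\to y$ be an arrow. By symmetry assume $x\in A$ and $y\in B$, so that $y$ has no segment in the left slab. In the right slab, $\gamma_x$ is below $\gamma_y$, because $x<_-y$ and the anchors of $C$ are below those of $B$. If $y$ has a middle segment, then $y\in M$ and both orders respect the arrow. So $\gamma_x$ is below $\gamma_y$ there too. Hence $y$ avoids $\gamma_x=x\cup\bar x$.

**(F3)** The strings $\bar a_v^+,a_w$ share only the middle slab. Both orders respect the arrows $a_v^+\to b_w^+\to a_w$, so the strings are disjoint. The other case is symmetric.

We have a weak representation realizing all partner edges. By Lemmas 4 and 7, $G$ is representable.

Thus $G$ is representable if and only if $\varphi$ is satisfiable. With Lemma 8, this proves NP-hardness under the stated restrictions. The graph has 36 vertices per clause, so Theorem 1(2) follows from the sparsification lemma [6].

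### 4.5 Membership in NP

*Weak realizability* asks whether a graph can be drawn in the plane so that only specified pairs of edges are allowed to cross. It belongs to NP [10]. We recall the standard reduction to it.

Given an ordered graph $G$ with $n\ge2$ vertices, take a wheel with $2n$ rim vertices. Identify every second rim vertex with a vertex of $G$, in the prescribed order. For each edge $uv$ of $G$, add a path $u,p_{uv},v$ through a new vertex. Its two edges are *owned* by $u$ and $v$, respectively. Allow crossings only between owned edges whose owners are equal or adjacent in $G$.

A representation gives such a drawing: draw the wheel on and outside the boundary of the disk, and route each owned edge along its owner's string.

Conversely, in such a drawing the wheel is uncrossed. Only the face bounded by its rim is incident with two vertices of $G$, so all added paths lie in that face, which is a disk on the sphere. Each vertex $u$, together with its owned edges, forms a connected set. Two of these sets meet exactly when their vertices are adjacent. Replace each set by a simple curve that starts at $u$, runs closely around a spanning tree of the set, and visits all the points $p_{uv}$. This is a representation.

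### 4.6 Boundedly many crossings

It remains to prove Theorem 1(3). We use two known results:

- 3-SAT is NP-hard when each variable occurs at most four times [13].
- If every element of a poset is comparable to at most $\Delta$ others, then the poset is the intersection of at most $f(\Delta)$ linear extensions, for some function $f$ [4].

For such formulas, each vertex of $G$ belongs to a bounded number of forbidden pairs. After a small perturbation, the weak representation of Section 4.4 has only proper crossings, at most one per pair. We show that a bounded number of collars completes it.

Every non-partner edge lies in one of the five sets
$$L,\quad R,\quad M\cap(C\cup D),\quad M\cap(A\cup B\cup C),\quad M\cap(D\cup A\cup B).$$
On each such set $S$, consider the poset generated by the non-edges inside $S$, directed clockwise along the corresponding interval. These non-edges are forbidden pairs, and chains have at most three elements. Hence each element is comparable to boundedly many others. By the proof of Lemma 7, the ends of each non-partner edge are incomparable in one of these posets. So boundedly many linear extensions $\sigma$ suffice to invert all these edges.

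The sets $L$ and $R$ are intervals, so their linear extensions define collars directly. For the other three sets, extend $\sigma$ to the corresponding interval as follows:
$$
(C\setminus M,\ \sigma,\ D\setminus M),\qquad
(A\setminus M,\ \sigma,\ B\setminus M,\ C\setminus M),\qquad
(D\setminus M,\ A\setminus M,\ \sigma,\ B\setminus M).
$$
These orders invert no non-edge. For the last two, this uses the fact that $B\setminus M$ is completely joined to $C\cap M$, and $A\setminus M$ to $D\cap M$.

Each collar adds at most two crossings per pair. Hence there is an absolute constant $k_0$ such that every satisfiable formula of this kind gives a representation with at most $k_0$ crossings per pair. Unsatisfiable formulas give no representation at all. For fixed $k$, membership in NP follows by guessing the plane graph formed by the strings and the boundary. This completes the proof of Theorem 1. ∎

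## 5. Bipartite outer-string graphs: proof of Theorem 3

Call a cyclic order *admissible* if it creates no alternating pair. We use the theorem of [1] that **an ordered bipartite graph is representable if and only if its order is admissible**. This gives membership in NP. It remains to show that deciding whether a bipartite graph has an admissible order is NP-hard. For general graphs this follows from [8], as observed in [1].

We reduce from monotone not-all-equal 3-SAT [11]. Each clause consists of three distinct variables and must receive both truth values. We assume that every variable occurs in some clause.

The frame cycle and the three-vertex clause gadget below are adapted from [1]. The new ingredient is a rule, based on points and lines, that lets the connections between gadgets cross while keeping the graph bipartite.

### 5.1 Construction

Place the variables and clauses at distinct points $(i,i^2)$ of a parabola. Whenever a variable belongs to a clause, take the line through their points. These lines are distinct and non-vertical, and each contains exactly two of the points.

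Call these points and lines *sites*. List first the lines by nondecreasing slope, and then the points from left to right. A *link* is a pair $(\ell,p)$ of sites with $p\in\ell$. Fix any linear order on the links. The graph $H$ has the following vertices and edges.

**Connectors.** Each link $e=(\ell,p)$ has two vertices $x_e^0,x_e^1$ at the site $\ell$, and two vertices $y_e^0,y_e^1$ at the site $p$.

**Hubs.** A line or variable site $s$ has two hubs $h_s^0,h_s^1$. Each connector at $s$ with superscript $i$ is adjacent to $h_s^i$.

A clause $c=\{v_1,v_2,v_3\}$ has three hubs $h_c^1,h_c^2,h_c^3$, indexed modulo 3. If $e$ is the link between $c$ and the line through $v_j$ and $c$, then $y_e^i$ is adjacent to $h_c^{j+i}$.

**Frame.** Add an induced cycle containing a *gate* $g_s$ for each site $s$, in the listed order. Consecutive gates are at distance four along the cycle if their sites are both lines or both points, and five otherwise. Join $g_s$ to all connectors at $s$.

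**Long edges.** Let $x_e^i$ be at the line $\ell$ and $y_f^j$ at the point $p$.

- If $p$ is strictly above $\ell$, they are adjacent.
- If $p$ is strictly below $\ell$, they are non-adjacent.
- If $p\in\ell$, let $m$ be the link $(\ell,p)$. They are adjacent exactly when $e\ge m$ and $f\ge m$, with one exception: $x_m^i$ and $y_m^j$ are non-adjacent for $i\ne j$.

The graph has polynomial size and is bipartite. One side contains the connectors at lines and the hubs and gates of points. The other contains the connectors at points and the hubs and gates of lines. The chosen distances extend this bipartition along the frame.

### 5.2 An admissible order gives an assignment

Fix an admissible order. Call two vertex sets *independent* if they are disjoint and no edge joins them. Then:

$(\ast)$ *Two paths on independent vertex sets cannot have alternating ends.*

Indeed, place the vertices on a circle and draw the edges as chords. Paths with alternating ends contain two crossing chords, and these would form an alternating pair.

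Let $K_s$ consist of the gate, connectors and hubs of $s$. It induces a connected subgraph.

**Claim.** *For each site $s$, some arc $J_s$ of the circle contains $K_s$ and avoids $K_{s'}$ for all $s'\ne s$.*

*Proof.* Let $z,z'$ be the vertices at distance two from $g_s$ along the frame, and let $s'\ne s$. The vertices $z,g_s,z',g_{s'}$ are pairwise non-adjacent and cut the frame into four paths. Opposite paths are independent.

Of the three ways to pair up four points on a circle, exactly one alternates. By $(\ast)$, it must be $\{z,z'\},\{g_s,g_{s'}\}$. So $g_s$ and $g_{s'}$ lie in different arcs between $z$ and $z'$.

The set $K_s$ is independent of the frame path from $z$ to $z'$ that avoids $g_s$. The set $K_{s'}$ is independent of the one through $g_s$. By $(\ast)$, each of these sets lies in a single arc between $z$ and $z'$. Take $J_s$ to be the arc containing $g_s$. ∎

Order the hubs of $s$ clockwise along $J_s$. For a link $e=(\ell,p)$, extend each of the edges $x_e^0y_e^0$ and $x_e^1y_e^1$ to the adjacent hub at both ends. The two resulting paths are independent. By the Claim and $(\ast)$,
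$$
\text{the hub of }x_e^0\text{ precedes that of }x_e^1
\iff
\text{the hub of }y_e^1\text{ precedes that of }y_e^0.\tag{2}
$$

Declare a variable $v$ true if $h_v^0$ precedes $h_v^1$. For a clause $c=\{v_1,v_2,v_3\}$, apply (2) to both links of the line through $v_j$ and $c$. This gives
$$v_j\text{ is true}\iff h_c^j\text{ precedes }h_c^{j+1}.\tag{3}$$
In a linear order these three comparisons can neither all hold nor all fail. So every clause receives both values.

### 5.3 An assignment gives an admissible order

Given a not-all-equal assignment, put $h_v^0$ before $h_v^1$ exactly when $v$ is true. Give each line the opposite hub order to that of its variable. Order the hubs of each clause according to (3), which is possible because its three values are not all equal. Then (2) holds for every link.

List the frame vertices along the cycle. Immediately after each gate $g_s$, insert a *block* consisting of the hubs of $s$ in their chosen order, with each hub immediately followed by its adjacent connectors. We show that no edge belongs to an alternating pair.

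**Edges that are not long.** An edge between consecutive vertices of the order alternates with nothing. Two other types remain.

- Consider an edge from $g_s$ to a connector or to the next frame vertex. Any edge alternating with it has an end in the block of $s$. It therefore has an end that is a connector at $s$, and this connector is adjacent to $g_s$.
- Consider an edge from a hub to a connector. Any edge alternating with it has an end between them in the block, and that end is adjacent to the hub.

So an alternating pair must consist of two long edges $xy$ and $x'y'$, with $xy'$ and $x'y$ non-edges. Let $x,x'$ be at the lines $\ell,\ell'$, and let $y,y'$ be at the points $p,p'$.

**Case 1: $\ell=\ell'$ or $p=p'$.** Suppose $\ell=\ell'$, and write $x=x_e^i$ and $x'=x_{e'}^{i'}$. If $e<e'$, the long-edge rule shows that every connector adjacent to $x$ is adjacent to $x'$. This contradicts the non-edge $x'y$. The case $e'<e$ is excluded in the same way, so $e=e'$.

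The only connectors that distinguish $x_e^0$ from $x_e^1$ are $y_e^0$ and $y_e^1$. Hence our two edges are $x_e^0y_e^0$ and $x_e^1y_e^1$. By (2) they do not alternate. The argument for $p=p'$ is identical.

**Case 2: $\ell\ne\ell'$ and $p\ne p'$.** Assume that $\ell$ precedes $\ell'$ in the list of sites. Since the edges alternate, $p$ is to the left of $p'$. Regard the lines as affine functions. Then $\ell'-\ell$ is nondecreasing.

The edge $xy$ and the non-edge $x'y$ show that $p$ lies on or above $\ell$, and on or below $\ell'$. So $\ell'-\ell\ge0$ at the abscissa of $p$. Similarly, $\ell'-\ell\le0$ at the abscissa of $p'$. A nondecreasing affine function with these properties vanishes identically, contradicting $\ell\ne\ell'$.

The order is admissible, which completes the proof of Theorem 3. ∎

## 6. Remaining questions

Our proof does not settle the constrained problem for small bounds on the number of crossings, notably one crossing per pair. It also does not settle the constrained problem for triangle-free graphs. For that class, excluding co-holes is not enough: the obstruction of Section 3 with $m=2$ is triangle-free.
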